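\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\lk}{\mathrm{Lk}}
\newcommand{\st}{\mathrm{St}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\asdim}{\mathrm{asdim}}
\newcommand{\andim}{\dim_{\mathrm{AN}}}
\newcommand{\girth}{\mathrm{girth}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The extension graph of an arbitrary graph product:\\ tree-like structure and exact asymptotic dimension}
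\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the asymptotic dimension of the extension graph $\Gamma^e$ of a graph product over any connected graph $\Gamma$. It equals $\max\{\asdim(\Gamma),1\}$, except in two explicit cases where $\Gamma^e$ is bounded. The previous bound was $\asdim(\Gamma)+1$, for graphs of girth more than $20$. We deduce this by showing that $\Gamma^e$ agrees with a tree of copies of $\Gamma$ up to a universal additive error. We also remove the girth assumption from Oyakawa's theorems on hyperbolicity and tightness, and replace it by a necessary and sufficient condition in his theorems on fineness and graph wreath products.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a simplicial graph, possibly infinite, and let $\G=\{G_v\}_{v\in V(\Gamma)}$ be a collection of non-trivial groups. The graph product $\Gamma\G$ acts on its extension graph $\Gamma^e$, whose vertices are the conjugates of the groups $G_v$ and whose edges record commutation. This graph was introduced for right-angled Artin groups by Kim and Koberda \cite{KK13}, and for general graph products it is the crossing graph of a quasi-median graph \cite{Gen17,Oya24}. It is quasi-isometric to a tree when $\Gamma$ is finite and connected.

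Oyakawa \cite{Oya24} began the study of how the large scale geometry of an infinite graph $\Gamma$ passes to $\Gamma^e$. His Theorem 1.1 states that $\asdim(\Gamma^e)\le\asdim(\Gamma)+1$ if $\Gamma$ is connected and $\girth(\Gamma)>20$. The girth is used to classify geodesic bigons and triangles, and the extra dimension comes from a Hurewicz-type theorem, as it does in \cite[Theorem 4.24]{BBF15}. We show that both can be removed, and obtain the exact value for every connected graph. Below, $\andim$ denotes the asymptotic Assouad--Nagata dimension.

\begin{thm}\label{thm:main}
Suppose that $\Gamma$ is a connected simplicial graph and $\G$ is a collection of non-trivial groups.
\begin{itemize}
\item[(1)] If $\Gamma$ is a join, or if every finite set of vertices of $\Gamma$ is contained in a star, then $\diam(\Gamma^e)\le2$.
\item[(2)] In all other cases,
\[
\asdim(\Gamma^e)=\max\{\asdim(\Gamma),1\}\quad\text{and}\quad\andim(\Gamma^e)=\max\{\andim(\Gamma),1\}.
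\]
\end{itemize}
In particular, $\asdim(\Gamma^e)=\asdim(\Gamma)$ whenever $\Gamma$ is unbounded.
\end{thm}

Theorem \ref{thm:main} comes from a description of the metric of $\Gamma^e$, which is valid for all quasi-median graphs and hence for all CAT(0) cube complexes. A \emph{tree of graphs} is a graph obtained from disjoint connected graphs, its \emph{pieces}, by adding edges so that contracting every piece gives a tree. The \emph{link} $L_x$ of a vertex $x$ of a quasi-median graph is the subgraph of the crossing graph induced on the hyperplanes adjacent to $x$. In $\Gamma^e$, the links are the translates of $\Gamma$.

\begin{thm}\label{thm:structure}
There is a universal constant $K$ with the following property. Let $X$ be a quasi-median graph whose crossing graph $\Delta$ is non-empty and connected. Then there exist a tree of graphs $Y$, whose pieces are single vertices and one copy of $L_x$ for each $x\in V(X)$, and a surjection $\psi\colon V(Y)\to V(\Delta)$ that restricts to the inclusion on each copy of $L_x$ and satisfies
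\[
|d_\Delta(\psi(y),\psi(y'))-d_Y(y,y')|\le K\qquad\text{for all }y,y'\in V(Y).
\]
\end{thm}

Several earlier results are close to this one. The contact graph is always a quasi-tree \cite{Hag14,Val21}, and so is the crossing graph if the links are uniformly bounded \cite[Section 3]{Gen22}. Abbott, Genevois and Mart\'inez-Pedroza \cite{AGM25} proved a topological counterpart: the crossing complex is homotopy equivalent to a wedge of links. Hume \cite{Hum17} characterized the spaces quasi-isometric to tree-graded spaces by a relative bottleneck property, and Brodskiy and Higes \cite{BH09} bounded the dimension of a tree-graded space by that of its pieces. Our route to Theorem \ref{thm:main} is modelled on these last two results, although we use neither. Hume's construction allows a multiplicative error. To make the error additive we use layering by the distance to a base point, as was done for quasi-trees in \cite{CD00,Ker23}; see \cite{PS26} for an additive result on cacti.

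The other results in the introduction of \cite{Oya24} also assume $\girth(\Gamma)>20$. We remove this assumption or replace it by the following one.
\begin{equation}\tag{C}\label{C}
\text{Every circuit of length $4$ in $\Gamma$ spans a complete subgraph.}
\end{equation}

\begin{thm}\label{thm:tight}
Suppose that $\Gamma$ is a connected simplicial graph and $\G$ is a collection of non-trivial groups. Then the following hold.
\begin{itemize}
\item[(1)] $\Gamma^e$ is hyperbolic if and only if $\Gamma$ is hyperbolic.
\item[(2)] If $\Gamma$ is uniformly fine and hyperbolic, then $\Gamma^e$ is tight in the sense of Bowditch.
\item[(3)] If all the groups $G_v$ are finite, then $\Gamma^e$ is fine if and only if $\Gamma$ is fine and satisfies \eqref{C}.
\end{itemize}
\end{thm}

Part (2) covers every right-angled Artin group over a finite connected graph. Part (3) applies to the graph wreath products of Kropholler and Martino \cite{KM16}, where a group $G$ acting on $\Gamma$ permutes isomorphic vertex groups.

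\begin{thm}\label{thm:wreath}
Let a finitely generated group $G$ act on a fine hyperbolic graph $\Gamma$ with finitely many orbits of edges, finite edge stabilizers and finitely generated vertex stabilizers. Let every $G_v$ be a copy of one non-trivial finite group, and let $F$ be a set of representatives of $V(\Gamma)/G$. Then $\Gamma\G\rtimes G$ is hyperbolic relative to $\{\la\stab_G(v),G_w\mid w\in\st_\Gamma(v)\ra\}_{v\in F}$ if and only if $\Gamma$ satisfies \eqref{C}.
\end{thm}

\begin{cor}\label{cor:wreath}
In Theorem \ref{thm:wreath}, suppose that $\Gamma$ is locally finite and satisfies \eqref{C}, for instance that $\girth(\Gamma)\ge5$. Then $\Gamma\G\rtimes G$ is hyperbolic.
\end{cor}

The bound $5$ is optimal, since $\Gamma\G$ contains $\ZZ^2$ when $\girth(\Gamma)=4$.

Section \ref{sec:prelim} collects definitions and known facts. Theorem \ref{thm:structure} is proved in Section \ref{sec:geometry} and Theorem \ref{thm:main} in Section \ref{sec:asdim}. Section \ref{sec:tight} contains the proof of Theorem \ref{thm:tight}, and Section \ref{sec:wreath} those of Theorem \ref{thm:wreath} and Corollary \ref{cor:wreath}.

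\section{Preliminaries}\label{sec:prelim}

Graphs are simplicial and are identified with their vertex sets. We write $\lk(v)$ for the set of neighbors of $v$, put $\st(v)=\lk(v)\cup\{v\}$, and write $\N(A,r)$ for the closed $r$-neighborhood of $A$. A \emph{circuit} is an embedded cycle, and a \emph{square} is an induced circuit of length $4$. A graph is a \emph{join} if its complement is disconnected. The \emph{interval} $I(x,y)$ is the set of vertices on geodesics from $x$ to $y$.

\subsection{Quasi-median graphs and their crossing graphs}

Let $X$ be a quasi-median graph \cite{Gen17}. A \emph{hyperplane} is a class of edges for the equivalence relation generated by lying in a common triangle or being opposite in a square. The \emph{carrier} $N(J)$ of a hyperplane $J$ is the subgraph induced on the endpoints of its edges. The \emph{sectors} of $J$ are the components left after deleting its edges, and $J$ \emph{separates} two sets if they lie in different sectors.

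The \emph{crossing graph} $\Delta$ and the \emph{contact graph} have the hyperplanes as vertices. Two hyperplanes are adjacent in $\Delta$ if some square has an edge in each, and in the contact graph if their carriers meet. So $\Delta$ is a subgraph of the contact graph. Stars of hyperplanes and distances $d$ between hyperplanes are always taken in $\Delta$. The link $L_x$ is the subgraph of $\Delta$ induced on $\{J\mid x\in N(J)\}$.

A subgraph $Z\subset X$ is \emph{gated} if each $x\in X$ has a \emph{gate} in $Z$, that is, a vertex $z\in Z$ that lies in $I(x,z')$ for all $z'\in Z$. The following facts are from \cite[Section 2]{Gen17}; see also \cite[Section 2]{AGM25}.

\begin{prop}\label{prop:qm}
\begin{itemize}
\item[(1)] A path in $X$ is geodesic if and only if it crosses each hyperplane at most once. The hyperplanes crossed by a geodesic are exactly those separating its endpoints.
\item[(2)] Carriers are gated, and $N(H)$ contains an edge of $J$ if and only if $J\in\st(H)$.
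\item[(3)] Let $Z$ be gated. A hyperplane separating $x$ from its gate in $Z$ separates $x$ from $Z$. A hyperplane separating the gates of $x$ and $y$ has an edge in $Z$ and separates $x$ from $y$.
\item[(4)] Two disjoint gated subgraphs are separated by a hyperplane. Finitely many pairwise intersecting gated subgraphs have a common vertex.
\end{itemize}
\end{prop}

We write $\W(x,y)$ for the set of hyperplanes separating $x$ from $y$. By (1), we have $w\in I(x,y)$ if and only if no hyperplane separates $w$ from both $x$ and $y$.

\subsection{Graph products of groups}\label{sub:gp}

The \emph{graph product} $\Gamma\G$ is the quotient of $\ast_vG_v$ in which $G_u$ and $G_v$ commute whenever $u,v$ are adjacent. For $\Lambda\subset V(\Gamma)$, put $G_\Lambda=\la G_v\mid v\in\Lambda\ra$. The \emph{extension graph} $\Gamma^e$ has vertices $g.v=gG_vg^{-1}$, and two distinct vertices are adjacent if they commute elementwise.

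The following facts hold for every $\Gamma$; see \cite[Section 8]{Gen17} and \cite[Sections 3.1 and 3.2]{Oya24}. The Cayley graph $X$ of $\Gamma\G$ with respect to $\bigcup_vG_v\setminus\{1\}$ is quasi-median. Its crossing graph is equivariantly isomorphic to $\Gamma^e$, with $g.v$ corresponding to the hyperplane that contains the edges of $gG_v$. We have
\[
N(g.v)=gG_{\st(v)},\qquad\stab_{\Gamma\G}(v)=G_{\st(v)},\qquad L_g=g.\Gamma\cong\Gamma .
\]
The \emph{label} $v(g.u)=u$ defines a graph homomorphism $\Gamma^e\to\Gamma$. If $\Gamma$ is connected, so is $\Gamma^e$.

By the normal form theorem \cite[Theorem 3.9]{Gre90}, a word in the generators is geodesic if and only if no two letters from the same vertex group can be brought together by swapping consecutive letters from adjacent vertex groups. Moreover, any two geodesic words for the same element differ by such swaps. We use the following standard reformulation. Order $\W(x,y)$ by putting $J<J'$ if every geodesic from $x$ to $y$ crosses $J$ before $J'$.
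\begin{itemize}
\item[(N1)] The map $w\mapsto\W(x,w)$ is a bijection from $I(x,y)$ onto the set of lower sets of $\W(x,y)$.
\item[(N2)] Incomparable elements have adjacent labels. If $J'$ covers $J$, their labels are not adjacent.
\item[(N3)] Each coset $wG_\Lambda$ is gated, and $w$ is the gate of $x$ in $wG_\Lambda$ if and only if no maximal element of $\W(x,w)$ has its label in $\Lambda$.
\end{itemize}

\subsection{Asymptotic dimension}

An \emph{$r$-chain} is a finite sequence of points in which consecutive points are at distance at most $r$. A function $D\colon\NN\to[0,\infty)$ is an \emph{$n$-dimensional control function} of a metric space if, for every $r\in\NN$, the space has a coloring with $n+1$ colors in which all monochromatic $r$-chains have diameter at most $D(r)$. The space has $\asdim\le n$ if such a function exists \cite{BD08}, and $\andim\le n$ if a linear one exists. Both dimensions are monotone under passing to subspaces, and both are positive for unbounded connected graphs.

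\subsection{Tightness, fineness, and relative hyperbolicity}

Hyperbolic graphs are assumed to be connected. A graph is \emph{fine} if for each $n$, every edge lies in finitely many circuits of length at most $n$. It is \emph{uniformly fine} if this number is bounded in terms of $n$.

\begin{defn}[\cite{Bow08,Oya24}]\label{def:tight}
A hyperbolic graph is \emph{tight} if one can choose a non-empty set $\T(a,b)$ of geodesics from $a$ to $b$, for each pair of vertices, such that for every $k$ there are $P$ and $k_1$ with the following properties. Here $c$ is any vertex on a member of $\T(a,b)$.
\begin{itemize}
\item[(1)] At most $P$ vertices of $\N(c,k)$ lie on members of $\T(a,b)$.
\item[(2)] If $d(c,\{a,b\})\ge r+k_1$, then at most $P$ vertices of $\N(c,k)$ lie on members of the sets $\T(a',b')$ with $a'\in\N(a,r)$ and $b'\in\N(b,r)$.
\end{itemize}
\end{defn}

In \cite{Oya24} this is required for only one value of $k$.

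Suppose that a finitely generated group acts on a fine hyperbolic graph with finitely many orbits of edges, finite edge stabilizers and finitely generated vertex stabilizers. Then it is hyperbolic relative to the stabilizers of a set of representatives of the vertex orbits \cite{Bow12}. If a group is hyperbolic relative to $\{Q_i\}$, then $Q_i\cap gQ_jg^{-1}$ is finite unless $i=j$ and $g\in Q_i$. If in addition all $Q_i$ are hyperbolic, so is the group \cite[Proposition 2.36 and Corollary 2.41]{Osi06}.

\section{Geometry of the extension graph}\label{sec:geometry}

The goal of this section is to prove Theorem \ref{thm:structure}. Throughout, $X$ is a quasi-median graph with non-empty connected crossing graph $\Delta$.

\subsection{Stars and links}

The first lemma is the usual observation behind the quasi-tree theorems of \cite{Hag14,Val21,Gen22}.

\begin{lem}\label{lem:sep}
If $J$ separates $x$ from $y$, then every path from $L_x$ to $L_y$ in the contact graph meets $\st(J)$. In particular, so does every such path in $\Delta$.
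\end{lem}

\begin{proof}
The union of the carriers along the path is connected and contains $x$ and $y$. So one of these carriers contains an edge of $J$, and Proposition \ref{prop:qm} (2) applies.
\end{proof}

Put $A(x,y)=L_x\cap\W(x,y)$. This set is non-empty when $x\ne y$. Define $p_x\colon\Delta\to L_x$ by $p_x(H)=H$ for $H\in L_x$. For $H\notin L_x$, let $p_x(H)$ be any element of $A(x,y)$, where $y$ is the gate of $x$ in $N(H)$. In the second case $p_x(H)$ separates $x$ from $N(H)$.

\begin{lem}\label{lem:retract}
The elements of $A(x,y)$ are pairwise adjacent, and $p_x$ is $1$-Lipschitz. Hence $L_x$ is connected and isometrically embedded in $\Delta$.
\end{lem}

\begin{proof}
Suppose that a geodesic from $x$ to $y$ crosses $J\in A(x,y)$ before $J'\in A(x,y)$. Then $N(J')$ contains $x$ and a vertex that $J$ separates from $x$, so $J\in\st(J')$.

Now let $H,H'$ be adjacent and take $y\in N(H)\cap N(H')$. If neither lies in $L_x$, then $p_x(H),p_x(H')\in A(x,y)$. If only $H$ lies in $L_x$, then $p_x(H')$ separates the vertices $x,y$ of $N(H)$, so it lies in $\st(H)$. The remaining case is trivial.
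\end{proof}

Fix $x_0\in X$ and $o\in L_{x_0}$, and put $f=d(o,\cdot)$. Choose $e_x\in A(x,x_0)$ for each $x\ne x_0$, and put $e_{x_0}=o$. Write $n_x=f(e_x)$.

\begin{lem}\label{lem:height}
Let $a\in L_x$. If $J$ separates $x_0$ from $x$, then
\[
f(J)\le f(a)+1\quad\text{and}\quad d(J,a)\le f(a)-f(J)+2 .
\]
In particular $f(J)\le n_x+1$. Moreover, $d(e_x,a)\le f(a)-n_x+2$ for all $x$ and all $a\in L_x$.
\end{lem}

\begin{proof}
A geodesic from $o$ to $a$ contains a vertex $J'\in\st(J)$. Then $f(J)\le f(J')+1$ and $d(J,a)\le1+f(a)-f(J')$, which gives both inequalities. For the last two claims take $a=e_x$ and $J=e_x$ respectively; the last is trivial for $x=x_0$.
\end{proof}

\subsection{The layering tree}

A \emph{node} of \emph{level} $n\ge0$ is a pair $t=(n,C)$, where $C$ is a component of the subgraph of the \emph{contact} graph induced on $\{f\ge n\}$. Its \emph{base} is $B(t)=C\cap f^{-1}(n)$. For $n\ge1$, its \emph{parent} is the node $(n-1,C')$ with $C\subset C'$. The nodes form a rooted tree, and their bases partition $V(\Delta)$. The following properties are immediate.
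\begin{itemize}
\item[(T1)] Every path in $\Delta$ from $C$ to its complement meets $B(t)$.
\item[(T2)] Each $a\in C$ satisfies $d(a,B(t))=f(a)-n$. If $n\ge1$, each vertex of $B(t)$ has a neighbor in the base of the parent of $t$.
\end{itemize}

We say that $t$ \emph{meets} $x\in X$ if $C\cap L_x\neq\emptyset$. The vertices of $L_x$ are pairwise in contact, so at most one node of each level meets $x$. If $t$ meets $x$, so does its parent. Call $t$ \emph{$x$-deep} if it meets $x$ and $n\ge n_x+4$, and \emph{deep} if it is $x$-deep for some $x$.

Let $R_x$ be the set of $x$-deep nodes and their children. If $R_x$ is non-empty, it is a subtree whose lowest node is the $x$-deep node of level $n_x+4$. The parent of every node of $R_x$ meets $x$.

\begin{lem}\label{lem:nodes}
\begin{itemize}
\item[(1)] If $x\ne y$, then $R_x\cap R_y=\emptyset$.
\item[(2)] If $t\in R_x$, then $B(t)\subset\N(L_x,4)$.
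\item[(3)] If $t$ is not a child of a deep node, then $\diam(B(t))\le20$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t=(n,C)$. The node of level $0$ has base $\{o\}$ and lies in no $R_x$, so we assume that $t$ has a parent $t'=(n-1,C')$.

Suppose that $t\in R_x$, that $t'$ meets $y$, and that $J$ separates $x$ from $y$. By Lemma \ref{lem:sep}, $\st(J)$ meets $C'$, so $f(J)\ge n-2\ge n_x+2$. By Lemma \ref{lem:height}, $J$ does not separate $x_0$ from $x$. Hence it separates $x_0$ from $y$.

(1) If also $t\in R_y$, then by symmetry $J$ does not separate $x_0$ from $y$, a contradiction.

(2) Let $a\in B(t)\setminus L_x$, and take $y\in N(a)$ and $J\in A(x,y)$. By the above and Lemma \ref{lem:height}, $d(J,a)\le n-f(J)+2\le4$.

(3) Let $a,b\in B(t)$, $x\in N(a)$ and $y\in N(b)$. Let $J_1,\dots,J_k$ be the hyperplanes crossed in order by a geodesic from $x$ to $y$, and put $J_0=a$ and $J_{k+1}=b$. Each $\st(J_i)$ meets $C$, so $f(J_i)\ge n-1$ and $J_i\in C'$. For $1\le i\le k$, the hyperplane $J_i$ separates $x_0$ from $x$ or from $y$. So Lemma \ref{lem:height} gives $f(J_i)\le n+1$ and $d(J_i,\{a,b\})\le3$ for all $i$.

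Let $i\le k$ be the largest index with $d(J_i,a)\le3$. Then $d(J_{i+1},b)\le3$. Take $z$ with $J_i,J_{i+1}\in L_z$. The node $t'$ meets $z$ and is not deep, so $n\le n_z+4$. By Lemma \ref{lem:height}, both $J_i$ and $J_{i+1}$ are within $7$ of $e_z$. Thus $d(a,b)\le3+7+7+3$.
\end{proof}

\subsection{Approximation by a tree of links}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We write $\alpha\approx\beta$ if $|\alpha-\beta|$ is bounded by a universal constant.

\emph{Cells.} A \emph{cell} is a non-empty set $R_x$, or a single node lying in no $R_x$. By Lemma \ref{lem:nodes} (1), the cells partition the layering tree into subtrees, so they form a rooted tree themselves. For a cell $s$, let $t_s=(m_s,C_s)$ be its lowest node, and let $W_s\subset C_s$ be the union of the bases of its nodes. A child of a $z$-deep node is a non-lowest node of $R_z$. Hence $\diam(B(t_s))\le20$ by Lemma \ref{lem:nodes} (3).

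We assign to $s$ an isometrically embedded subgraph $P_s\subset\Delta$ and a vertex $b_s\in P_s\cap B(t_s)$. If $s$ is not one of the sets $R_x$, choose any $b_s\in B(t_s)$ and put $P_s=\{b_s\}$. If $s=R_x$, put $P_s=L_x$. As $L_x$ is connected, it has a vertex $b_s$ with $f(b_s)=n_x+4$, and this vertex lies in $B(t_s)$. The vertices of $L_x$ with $f\ge n_x+4$ lie in $W_s$, and the others are within $5$ of $e_x$ by Lemma \ref{lem:height}. In both cases, Lemma \ref{lem:nodes} (2) and (T2) give
\begin{equation}\label{eq:cell}
W_s\subset\N(P_s,20),\qquad P_s\setminus W_s\subset\N(b_s,11),\qquad d(b_s,a)\approx f(a)-m_s\ \text{ for }a\in C_s .
\end{equation}

\emph{Construction of $Y$.} Take disjoint copies of the graphs $P_s$. Let $s$ be a cell with parent $r$. By (T2), $b_s$ has a neighbor in $W_r$. So by \eqref{eq:cell} there is $u\in P_r$ with $d(u,b_s)\le21$, and $d(b_r,u)\approx m_s-m_r$. On a geodesic in $P_r$ from $b_r$ to $u$, let $q_s$ be the vertex at distance $\min\{d(b_r,u),m_s-m_r-1\}$ from $b_r$. Then
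\[
d(q_s,b_s)\approx0\qquad\text{and}\qquad1\le\ell_s:=m_s-m_r-d(b_r,q_s)\approx0 .
\]
Join $q_s\in P_r$ to $b_s\in P_s$ by a new path of length $\ell_s$. These lengths are chosen so that errors do not accumulate: for every ancestor $r$ of $s$, we have exactly $d_Y(b_r,b_s)=m_s-m_r$.

For $a\in W_s$, let $\phi(a)$ be a vertex of the copy of $P_s$ that is nearest to $a$ in $\Delta$. If $R_x=\emptyset$, then $L_x\subset\N(e_x,5)$; in this case attach a copy of $L_x$ by an edge from its vertex $e_x$ to $\phi(e_x)$. This completes $Y$.

Let $\psi$ be the inclusion on each copy of a subgraph of $\Delta$, and let it send the interior of the path from $q_s$ to $b_s$ to $b_s$. It is surjective because the links cover $\Delta$, and $d(\psi\phi(a),a)\le20$ for all $a$. For each $y\in Y$ there is $a\in\Delta$ with $d_Y(y,\phi(a))\approx0$ and $d(\psi(y),a)\approx0$: by \eqref{eq:cell}, one can take $a=\psi(y)$, $a=b_s$ or $a=e_x$. So it suffices to show that $d_Y(\phi(a_1),\phi(a_2))\approx d(a_1,a_2)$ for all $a_1,a_2\in\Delta$.

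\emph{Comparison of distances.} If $a\in W_s$ and $c$ is $s$ or an ancestor of $s$, then \eqref{eq:cell} gives
\begin{equation}\label{eq:vertical}
d_Y(b_c,\phi(a))=m_s-m_c+d(b_s,\psi\phi(a))\approx f(a)-m_c\approx d(b_c,a).
\end{equation}
Let $a_i\in W_{s_i}$ for $i=1,2$, and let $r$ be the last common ancestor of $s_1$ and $s_2$. If $s_i=r$, put $a_i'=a_i$ and $y_i=\phi(a_i)$. Otherwise let $c_i$ be the child of $r$ towards $s_i$, and put $a_i'=b_{c_i}$ and $y_i=q_{c_i}$. Then $y_1,y_2\in P_r$ and
\begin{align*}
d_Y(\phi(a_1),\phi(a_2))&=d_Y(\phi(a_1),y_1)+d_{P_r}(y_1,y_2)+d_Y(y_2,\phi(a_2))\\
&\approx d(a_1,a_1')+d(a_1',a_2')+d(a_2',a_2),
\end{align*}
by \eqref{eq:vertical} and because $P_r$ is isometrically embedded in $\Delta$.

The sets $W_r$, $C_{c_1}$ and $C_{c_2}$, as far as they are defined, are pairwise disjoint. By (T1), a geodesic in $\Delta$ from $a_1$ to $a_2$ therefore passes within $20$ of $a_1'$ and then within $20$ of $a_2'$. So the last sum is $\approx d(a_1,a_2)$.
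\end{proof}

\section{Asymptotic dimension of the extension graph}\label{sec:asdim}

The goal of this section is to prove Theorem \ref{thm:main}. The next lemma is a version for graphs of the theorem of Brodskiy and Higes \cite{BH09}. We include a proof.

\begin{lem}\label{lem:color}
Let $n\ge1$, and let $Y$ be a tree of graphs. If $D$ is an $n$-dimensional control function of every piece, then $r\mapsto2D(r)+28r$ is one of $Y$.
\end{lem}

\begin{proof}
Fix $r$. Let $\chi_0\colon Y\to\ZZ/(n+1)$ restrict on each piece to a coloring whose monochromatic $r$-chains have diameter at most $D=D(r)$. Attach a new one-vertex piece $\{o\}$, with any color, and put $h=d(o,\cdot)$. Let $b_P$ be the vertex of a piece $P$ nearest to $o$, and call $d(b_P,y)$ the \emph{depth} of $y\in P$. Let $Z$ consist of $o$ and all vertices of depth at least $3r$.

Let $\pi(y)$ be the last vertex of $Z$ on a geodesic from $o$ to $y$. Depth increases along such a geodesic inside each piece. So $\pi(y)$ is the last vertex of the geodesic in its piece, and it does not depend on the geodesic. Define
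\[
\lambda(y)=\Big\lfloor\frac{h(y)-h(\pi(y))}{2r}\Big\rfloor,\qquad\chi(y)=\chi_0(\pi(y))+\lambda(y)\in\ZZ/(n+1).
\]
Call $y$ \emph{low} if $\lambda(y)=0$, and \emph{high} otherwise. As $n\ge1$, two vertices with the same values of $\pi$ and $\chi$, whose values of $h$ differ by at most $2r$, have the same value of $\lambda$.

Given $y,y'$, let $P$ be the last piece visited by both geodesics from $o$ to $y$ and to $y'$, and let $u,u'$ be their last vertices in $P$. Every path from $y$ to $y'$ passes through $u$ and then $u'$. Suppose $d(y,y')\le r$. Then the vertices after $u$ and $u'$ on the two geodesics have depth less than $r$, so $\pi(y)=\pi(u)$ and $\pi(y')=\pi(u')$. If $\pi(y)\ne\pi(y')$, then $u$ or $u'$ lies in $Z$. Up to exchanging $y$ and $y'$, one of the following holds.
\begin{itemize}
\item[(a)] $u,u'\in Z$. Then $y,y'$ are low, and $\pi(y),\pi(y')$ lie in $P$ at distance at most $r$.
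\item[(b)] $u'\in Z$ and $u\notin Z$. Then $y'$ is low and $\pi(y')\in P$. The depth of $u$ lies in $[2r,3r)$, so $\pi(y)=\pi(b_P)$ and $2r\le h(y)-h(b_P)<4r$. In particular $y$ is high.
\end{itemize}

Now consider a $\chi$-monochromatic $r$-chain. By (a), the image under $\pi$ of a run of consecutive low terms is a $\chi_0$-monochromatic $r$-chain in one piece. So the run has diameter at most $D+4r$.

Let $y,y'$ be high terms with no high term between them. If they are consecutive, then $\pi(y)=\pi(y')$. If they are separated by a run of low terms with piece $P$, then both are as in (b) for this piece, so $\pi(y)=\pi(y')=\pi(b_P)$ and $|h(y)-h(y')|<2r$. In both cases $\lambda(y)=\lambda(y')$. Hence all high terms have the same image $z$ under $\pi$, and their values of $h$ lie in an interval $[m,m+2r)$. Moreover, any two of them are joined by a path in $\{h>m-4r\}$, made of geodesics of length at most $r$ and of paths through the vertices $b_P$.

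Take any two high terms $y,y'$, with $u,u'$ as above. That path contains $u$ and $u'$, so $d(y,u),d(y',u')<6r$. If one of $u,u'$ lies in $Z$, then $\pi(y)=\pi(y')=z$ forces $u=z=u'$. Otherwise both have depth less than $3r$. Thus $d(y,y')<18r$, and the whole chain has diameter at most $18r+2(D+5r)$.
\end{proof}

\begin{thm}\label{thm:control}
Let $X$ and $\Delta$ be as in Theorem \ref{thm:structure}, with $K\in\NN$, and let $n\ge1$. If $D$ is an $n$-dimensional control function of every link $L_x$, then $r\mapsto2D(r+K)+28(r+K)+K$ is one of $\Delta$.
\end{thm}

\begin{proof}
Color $Y$ at scale $r+K$ by Lemma \ref{lem:color}, and pull the coloring back by a section of $\psi$.
\end{proof}

It remains to decide when $\Gamma^e$ is bounded.

\begin{lem}\label{lem:bounded}
Let $\Gamma$ be connected. If $\Gamma$ is a join, or if every finite set of its vertices lies in a star, then $\diam(\Gamma^e)\le2$. Otherwise $\Gamma^e$ is unbounded.
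\end{lem}

\begin{proof}
If $\Gamma$ is a join, so is $\Gamma^e$. If every finite set lies in a star, then for any two vertices $g.u$ and $g'.u'$ there is $v$ with $u,u'\in\st(v)$ and $g,g'\in G_{\st(v)}$. Both vertices then lie in the star of $v$ in $\Gamma^e$.

Otherwise, the complement of $\Gamma$ is connected and some finite set $S$ lies in no star. Choose a periodic sequence $(v_i)_{i\ge1}$, of period $m$, which visits all of $S$ and whose consecutive terms are distinct and non-adjacent. Take $s_i\in G_{v_i}\setminus\{1\}$. The vertices $x_i=s_1\cdots s_i$ form a geodesic ray in $X$. Let $J_i$ be the hyperplane of the edge $(x_{i-1},x_i)$. For $i<k<j$, every path from $J_i$ to $J_j$ meets $\st(J_k)$, by Lemma \ref{lem:sep}. Consecutive $J_i$ are non-adjacent, so by induction on $j-i$ the $J_i$ are pairwise non-adjacent.

It follows that if $H\in\st(J_i)\cap\st(J_j)$, then $H\in\st(J_k)$ for all $i\le k\le j$, and so $v_i,\dots,v_j\in\st(v(H))$. Thus each $H$ lies in fewer than $m$ of the stars $\st(J_i)$. A path from $L_{x_0}$ to $L_{x_N}$ meets all of $\st(J_1),\dots,\st(J_N)$, so it has at least $N/m$ vertices.
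\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is in Lemma \ref{lem:bounded}. In case (2), the graph $\Gamma^e$ is connected and unbounded, and it contains $\Gamma$ isometrically by Lemma \ref{lem:retract}. This gives both lower bounds. All links are isomorphic to $\Gamma$, so Theorem \ref{thm:control} gives both upper bounds. Finally, an unbounded $\Gamma$ falls under case (2) and has $\asdim(\Gamma)\ge1$.
\end{proof}

\section{Hyperbolicity, tightness, and fineness of the extension graph}\label{sec:tight}

In this section $\Gamma$ is connected and $X$ is the Cayley graph from Section \ref{sub:gp}.

\subsection{Hyperbolicity}

\begin{proof}[Proof of Theorem \ref{thm:tight} (1)]
If $\Gamma^e$ is hyperbolic, so is its isometrically embedded subgraph $\Gamma$. Conversely, a geodesic triangle in a tree of graphs consists of edges shared by two sides, of geodesic bigons inside pieces, and of at most one geodesic triangle inside a piece. So if $\Gamma$ is hyperbolic, the graph $Y$ of Theorem \ref{thm:structure} is hyperbolic, and hence so is $\Gamma^e$.
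\end{proof}

\subsection{Tightness in the sense of Bowditch}

In \cite{Oya24} all geodesics are declared tight. This fails in general, since two vertices of $\Gamma^e$ may have infinitely many common neighbors. We use a smaller family, related to the factorizations into star words in \cite{KK14,LL22}.

\begin{defn}
A geodesic $(H_0,\dots,H_n)$ in $\Gamma^e$ is \emph{greedy} with \emph{base point} $x\in N(H_0)$ if, for each $i\ge1$, the gate $y_i$ of $x$ in $N(H_i)$ lies in $N(H_{i-1})$.
\end{defn}

In this case $x=y_0,y_1,\dots,y_n$ lie in this order on a geodesic of $X$, and $H_i\in L_{y_i}\cap L_{y_{i+1}}$ for $i<n$.

\begin{lem}\label{lem:greedy}
Any two vertices $a,b$ of $\Gamma^e$ are joined by a greedy geodesic.
\end{lem}

\begin{proof}
Fix $x\in N(a)$. Let $d(a,H)=n\ge1$, and let $y$ be the gate of $x$ in $N(H)$. It suffices to find a neighbor of $H$ in $L_y$ at distance $n-1$ from $a$, since we can then work backwards from $b$.

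Take a neighbor $H'$ of $H$ with $d(a,H')=n-1$, and suppose $H'\notin L_y$. Then $J=p_y(H')$ lies in $\st(H)$ by Lemma \ref{lem:retract}. So $J$ has an edge in $N(H)$ and does not separate $x$ from $y$. Hence it separates $x$ from $N(H')$. A geodesic from $a$ to $H'$ therefore meets $\st(J)$, and $H'\notin\st(J)$. Thus $d(a,J)\le n-1$, and $J$ is the required neighbor.
\end{proof}

Suppose now that $\Gamma$ is uniformly fine and hyperbolic. Counting circuits of length $4$ gives $\kappa\ge1$ such that $|\st(u)\cap\st(v)|\le\kappa$ for all distinct $u,v\in\Gamma$. In particular, complete subgraphs of $\Gamma$ and of $\Gamma^e$ have at most $\kappa$ vertices.

Fix $x^*\in X$, and let $\rho(w,\Lambda)$ be the gate of $x^*$ in $wG_\Lambda$. A \emph{move} replaces $w$ by $\rho(w,\Lambda)$, where $\Lambda$ is a star or $|\Lambda|\le\kappa$.

\begin{lem}\label{lem:moves}
At most $(\kappa+1)^\kappa+\kappa^3$ vertices can be reached from a given vertex $w$ by one move.
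\end{lem}

\begin{proof}
Given $\Lambda$, choose distinct $u_1,u_2,\ldots\in\Lambda$ as follows. Put $w_t=\rho(w,\{u_1,\dots,u_t\})$, and stop if $w_t=\rho(w,\Lambda)$. Otherwise, by (N3), some maximal element of $\W(x^*,w_t)$ has its label in $\Lambda\setminus\{u_1,\dots,u_t\}$; call this label $u_{t+1}$. By (N2), there are at most $\kappa$ possibilities for $u_{t+1}$ once $w,u_1,\dots,u_t$ are known.

So the runs of at most $\kappa$ steps have at most $(\kappa+1)^\kappa$ outcomes. In a longer run, $\Lambda=\st(v)$ for some $v\in\st(u_1)\cap\st(u_2)$, which leaves at most $\kappa^3$ choices of $v$.
\end{proof}

\begin{prop}\label{prop:tight}
For every $k$ there are $P$ and $k_1$ with the following property. Let $p^*$ be a greedy geodesic from $a$ to $b$, and let $c\in p^*$ satisfy $d(c,\{a,b\})\ge r+k_1$. Then at most $P$ vertices of $\N(c,k)$ lie on greedy geodesics from $\N(a,r)$ to $\N(b,r)$.
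\end{prop}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $k$ and $\Gamma$. We take $k_1$ large compared with the constants $M$ and $R$ below, which depend only on $k$ and the hyperbolicity constant of $\Gamma^e$.

Let $c_t$ be the vertex of $p^*$ at signed distance $t$ from $c$, and put $M=k+3$. Let $x^*$ be the base point of $p^*$, and let $z$ and $y^*$ be its gates in $N(c_M)$ and $N(b)$. Thus $z\in I(x^*,y^*)$. Let $p=(H_0,\dots,H_n)$ be a greedy geodesic from $\N(a,r)$ to $\N(b,r)$ with $H_m\in\N(c,k)$. Let $x$ be its base point and $y_i$ its gates, and put $y=y_n$ and $w=y_{m+1}$.

Call a hyperplane \emph{remote} if it lies in $\N(\{a,b\},r+1)$. Lemma \ref{lem:sep} gives the following.
\begin{itemize}
\item[(i)] A hyperplane that separates $x$ from $x^*$, or $y$ from $y^*$, is remote.
\item[(ii)] Let $w'\in\{w,z\}$. No hyperplane in $\N(a,r+1)$ separates $w'$ from $y$, and none in $\N(b,r+1)$ separates $w'$ from $x$.
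\end{itemize}
For the first half of (ii), use the path that goes from $L_{w'}$ to $c$ in at most $M$ steps, then along $p^*$ to $b$, and then to $H_n$ in at most $r$ steps. It avoids $\N(a,r+2)$. The second half is symmetric.

\emph{Step 1: $w$ lies in a set of bounded size that does not depend on $p$.}
By (ii), a hyperplane separating $z$ from both $x$ and $y$ is not remote. By (i), it would then separate $z$ from both $x^*$ and $y^*$, which is impossible. So $z\in I(x,y)$. We identify the vertices of $I(x,y)$ with lower sets of $\W(x,y)$, as in (N1).

We claim that $w\subset z$. An element $J\in w\setminus z$ separates $x$ from $w$ and $z$ from $y$. By (ii) and (i), it separates $x^*$ from $w$ and $z$ from $y^*$. By Lemma \ref{lem:sep}, the first fact gives $d(a,J)\le d(a,c)+k+1$, and the second gives $d(a,J)\ge d(a,c)+M-1$. This contradicts $M=k+3$.

Put $z_i=z\cap y_i$, so that $z_n=z$ and $z_{m+1}=w$. Let $m+1\le i<n$ and suppose $z_i\ne z_{i+1}$. An element of $z_{i+1}\setminus z_i$ separates $w$ from $z$, so it lies in $\N(c,M+1)$. It also separates $y_i$ from $y_{i+1}$, so it lies in $\st(H_i)$. Hence $H_i\in\N(c,M+2)$, and there are at most $2M+5$ such indices $i$.

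For such an index put $v_i=v(H_i)$ and
\[
\Lambda=\st(v_i)\cap\bigcap_{J\in y_i\setminus z}\lk(v(J)).
\]
If $y_i\subset z$, then $\Lambda$ is a star. Otherwise $y_i\setminus z$ contains a maximal element of $y_i$. Its label is not $v_i$, by (N3), so $|\Lambda|\le\kappa$.

The elements of $z_{i+1}\setminus z_i$ lie in $z\setminus y_i$, so they are incomparable with all elements of $y_i\setminus z$. By (N2) their labels lie in $\Lambda$, and so $z_i\in z_{i+1}G_\Lambda$. A maximal element of $z_i$ with label in $\Lambda$ could not be covered by an element of $y_i\setminus z$, again by (N2). It would thus be maximal in $y_i$ with label in $\st(v_i)$, contrary to (N3). So $z_i$ is the gate of $x$ in $z_{i+1}G_\Lambda$.

This coset lies in the carrier of $z_{i+1}.v_i$, and it contains an edge of a hyperplane in $\N(c,M+1)$. Hence all hyperplanes with an edge in the coset lie in $\N(c,M+3)$ and are not remote. By (i) and Proposition \ref{prop:qm} (3), $x$ and $x^*$ have the same gate in the coset. Thus $z_i=\rho(z_{i+1},\Lambda)$. So $w$ is reached from $z$ by at most $2M+5$ moves, and Lemma \ref{lem:moves} completes Step 1.

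\emph{Step 2: for fixed $w$, there are boundedly many possibilities for $H_m$.}
Put $A=A(w,x)\cup A(w,y)$ and $A^*=A(w,x^*)\cup A(w,y^*)$. The first union is disjoint, since $w\in I(x,y)$. By Lemma \ref{lem:retract} we have $|A^*|\le2\kappa$, and by (i) every non-remote element of $A$ lies in $A^*$. So we may assume $H_m\in L_w\setminus A$.

Since geodesic quadrilaterals in $\Gamma^e$ are thin, there is $C$, depending only on $k$ and the hyperbolicity constant, such that for $R=2C+2$ and $k_1$ large enough,
\begin{equation}\label{eq:fellow}
d(H_{m+t},c_t)\le C\qquad\text{for }|t|\le R .
\end{equation}
Walk along $p$ from $H_m$ for $R$ steps in each direction. If a vertex $H_j\notin L_w\setminus A$ is reached, stop at the first one and replace it by $p_w(H_j)$. Otherwise call that end \emph{free}. By Lemma \ref{lem:retract} we obtain a path $\beta$ in $L_w$, provided that the non-free ends lie in $A$.

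They do lie in $A$, and hence in $A^*$. This is clear if $H_j\in L_w$. If $H_j\notin L_w$, then $p_w(H_j)$ separates $w$ from $y_j$, so it lies in $A(w,x)$ when $j<m$ and in $A(w,y)$ when $j>m$. A non-free end with $j>m$ lies in $A(w,y)$ in both cases, because $H_j$ does not separate $x$ from $y_j$, and hence does not separate $x$ from $w$.

We claim that $\beta$ is embedded. Otherwise its two ends, coming from indices $j<m<l$, are the same hyperplane $J\in A(w,y)$. Then $H_j\in L_w$, so $J=H_j\ne H_l$ and $H_l\notin L_w$. Since $H_{m+1}\in L_w$, we get $l\ge m+2$. But then the adjacency of $H_{l-1}$ and $J=H_j$ contradicts that $p$ is geodesic.

The \emph{type} of $\beta$ records, for each of its two ends, either that it is free or which element of $A^*$ it is. There are at most $(2\kappa+1)^2$ types. Fix one path $\alpha$ of each type that occurs, and let $\beta$ have the type of $\alpha$. By \eqref{eq:fellow} and Lemma \ref{lem:retract}, each free end of $\beta$ can be joined to the corresponding end of $\alpha$ by a path in $L_w$ of length at most $2C$.

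Together with the two halves of $\beta$, this gives two paths in $L_w$ from $H_m$ to $\alpha$. They meet only in $H_m$. Indeed, the path added at $H_{m\pm R}$ stays within $2C$ of that vertex, whereas the other half of $\beta$ and the other added path stay at distance at least $R-1>2C$ from it. Hence $H_m$ lies on $\alpha$, or on a circuit in $L_w$ of length at most $4R+4C$ that contains an edge of $\alpha$. As $L_w\cong\Gamma$ is uniformly fine and $\alpha$ has at most $2R$ edges, there are boundedly many such vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight} (2)]
Let $\T(a,b)$ consist of one greedy geodesic, which exists by Lemma \ref{lem:greedy}. Condition (1) of Definition \ref{def:tight} is then trivial, and condition (2) is Proposition \ref{prop:tight}.
\end{proof}

\begin{rem}
The choice can be made equivariant on pairs with $d(a,b)\ge3$. For such a pair, all vertices of $N(b)$ have the same gate in $N(a)$, so the stabilizer of the pair fixes a vertex of $X$ and is trivial. Equivariance on all pairs is impossible in general. If $\Gamma$ is a square and $a,b$ are opposite, then every geodesic from $a$ to $b$ has an infinite orbit under the stabilizer of the pair.
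\end{rem}

\subsection{Fineness}

The next lemma plays the role of the Greendlinger-type lemma in \cite[Section 5.3]{Oya24}.

\begin{lem}\label{lem:isometric}
If $\Gamma$ has no square, then every isometrically embedded circuit of $\Gamma^e$ lies in a translate of $\Gamma$.
\end{lem}

\begin{proof}
We first show that $\Gamma^e$ has no square. Otherwise take a square $(a,b,a',b')$ that minimizes $d_X(N(a),N(a'))+d_X(N(b),N(b'))$. Suppose that $N(a)$ and $N(a')$ are disjoint, and let $J$ separate them. Then $a,a'\notin\st(J)$, so Lemma \ref{lem:sep} shows that $b$ and $b'$ are adjacent to $J$. Thus $(a,b,J,b')$ is a square, and $N(J)$ is closer to $N(a)$ than $N(a')$ is. This contradicts minimality. The same argument applies to $b,b'$, so the four carriers pairwise intersect. By Proposition \ref{prop:qm} (4) the square lies in a link, which is isomorphic to $\Gamma$, a contradiction.

Now let $\gamma$ be an isometrically embedded circuit that lies in no link. By Proposition \ref{prop:qm} (4), some hyperplane $J$ separates the carriers of two vertices $a,b$ of $\gamma$. Then $a,b\notin\st(J)$, and the two arcs of $\gamma$ from $a$ to $b$ contain vertices $u,u'\in\st(J)$ respectively. These are not consecutive on $\gamma$, so $d(u,u')=2$ and both are adjacent to $J$. One arc of $\gamma$ between $u$ and $u'$ has length $2$, and its midpoint is $a$ or $b$, say $a$. Then $(u,a,u',J)$ is a square, a contradiction.
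\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight} (3)]
If $\Gamma^e$ is fine, so is its subgraph $\Gamma$. If \eqref{C} fails, there is a circuit $(u,a,u',b)$ in $\Gamma$ with $a,b$ non-adjacent. The group $G_a\ast G_b$ fixes $u$ and $u'$, and the orbit of $a$ under it is infinite. So the edge $(u,a)$ lies in infinitely many circuits of length $4$, and $\Gamma^e$ is not fine.

Conversely, let $\Gamma$ be fine and satisfy \eqref{C}. For an edge $(u,v)$ of $\Gamma$, the set $\Lambda=\st(u)\cap\st(v)$ is finite by fineness and spans a complete graph by \eqref{C}. So $G_\Lambda$ is finite. The edge lies in $g.\Gamma$ only if $g$ fixes $u$ and $v$, that is, only if $g\in G_\Lambda$. Thus each edge of $\Gamma^e$ lies in finitely many translates of $\Gamma$. By Lemma \ref{lem:isometric}, it lies in finitely many isometrically embedded circuits of each length.

We show by induction on $n$ that each edge $e$ lies in finitely many circuits of length $n$. Let $\gamma$ be such a circuit that is not isometrically embedded. Among the paths that join two vertices of $\gamma$ and are shorter than both arcs between them, take a shortest one, $q$. Its interior is disjoint from $\gamma$. So $q$ cuts $\gamma$ into two shorter circuits, one of which contains $e$, and they share an edge. By induction there are finitely many choices for the first circuit, and then finitely many for the second.
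\end{proof}

\section{Relative hyperbolicity of graph wreath products}\label{sec:wreath}

The ``if'' direction below is the argument of \cite[Section 6]{Oya24}, with Theorem \ref{thm:tight} as the new input.

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
The group $\Pi=\Gamma\G\rtimes G$ is finitely generated and acts on $\Gamma^e$ by conjugation. Its orbits of vertices and edges correspond to those of $G$ in $\Gamma$. Since $\Gamma\G$ preserves labels, for $u,v\in\Gamma$ we have
\[
Q_v:=\stab_\Pi(v)=G_{\st(v)}\rtimes\stab_G(v),\qquad Q_u\cap Q_v=G_{\st(u)\cap\st(v)}\rtimes(\stab_G(u)\cap\stab_G(v)).
\]
The groups $Q_v$, $v\in F$, are those in the statement. They are finitely generated, because $\stab_G(v)$ is finitely generated and has finitely many orbits in $\lk(v)$.

If \eqref{C} holds, then $\Gamma^e$ is fine and hyperbolic by Theorem \ref{thm:tight}. Edge stabilizers are finite, since $G_{\st(u)\cap\st(v)}$ is finite for adjacent $u,v$, as shown in the previous proof. So $\Pi$ is hyperbolic relative to $\{Q_v\}_{v\in F}$.

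If \eqref{C} fails, there is a circuit $(u,a,u',b)$ with $a,b$ non-adjacent, and $Q_u\cap Q_{u'}$ contains the infinite group $G_a\ast G_b$. But relative hyperbolicity with respect to $\{Q_v\}_{v\in F}$ would force the stabilizers of distinct vertices of $\Gamma^e$ to have finite intersection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wreath}]
We may assume that $\Gamma$ has an edge. (For a single vertex, the statement is understood with $G$ finite, that is, for a proper action.) Vertex stabilizers in $G$ are then finite, by local finiteness and finiteness of edge stabilizers. So $G_{\lk(v)}$ has finite index in $Q_v$. By \eqref{C}, $\lk(v)$ is a disjoint union of finitely many finite complete graphs, and so $G_{\lk(v)}$ is a free product of finitely many finite groups. Thus each $Q_v$ is hyperbolic, and so is $\Pi$ by Theorem \ref{thm:wreath}.
\end{proof}

\end{document}
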